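# Unirationality of equisingular families of plane curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that all equisingular families of complex plane curves of degree $d$ are unirational if and only if $d\le 5$. The failure in degree six is detected by periods of K3 surfaces: the sextics with singularities $A_4+A_6+A_8$ are parametrized by a modular curve of genus two. We also find an equisingular family of quartic surfaces that dominates a curve of genus three.

**Contents.** 1. Introduction. 2. Equisingular Families and K3 Surfaces. 3. Sextic Curves with Three Higher Cusps. 4. Curves of Degree at Most Five. 5. Further Examples and Applications.

## 1. Introduction

The search for rational parametrizations of families of singular plane curves goes back to Severi [Se]. He parametrized nodal curves of small genus by choosing the nodes first and the curve afterwards, and he expected such parametrizations to exist in every genus. Harris and Mumford [HM] showed that they do not. When arbitrary singularities are allowed, the non-unirational families of lowest degree known to us consist of line arrangements. Certain arrangements of ten lines are parametrized by K3 surfaces [Si], and the modular curve $X_1(n)$ parametrizes arrangements of $n\ge 10$ lines [BR].

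Equisingular families have been classified for quintics by Degtyarev [De1] and Wall [Wa], and for sextics with simple singularities by Urabe [Ur], Yang [Ya], Degtyarev [De2] and Akyol–Degtyarev [AD]. These works concern existence, dimension and connectedness. To our knowledge, the least degree in which unirationality fails had not been determined. We show that it is six.

By an *equisingular family* we mean an irreducible component of the space of reduced plane curves of given degree with given topological types of singularities. The curves may be reducible. Our main result combines Theorems 3.1 and 4.1 with Corollary 5.1.

**Theorem 1.1.** *All equisingular families of plane curves of degree $d$ are unirational if and only if $d\le 5$. The sextics with exactly three singular points, of types $A_4$, $A_6$ and $A_8$, form one equisingular family $V$, and $V/\mathrm{PGL}_3$ is a Zariski open subset of a smooth projective curve of genus two.*

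**Remark 1.2.** Although these sextics vary in moduli, only finitely many of them, up to projective equivalence over $\mathbb C$, are defined over any given number field (Corollary 5.2). Unirationality also fails for quartic surfaces (Proposition 5.3).

The two halves of the theorem need different methods. In degree six, the period map identifies $V/\mathrm{PGL}_3$ with an open subset of an arithmetic quotient [Ur, De2, YZZ]. The passage from K3 surfaces of Picard number $19$ to modular and Shimura curves is familiar from Dolgachev [Do] and Elkies [El]. For our singularities the level is of Borel type at $5$ and $7$, and of non-split Cartan type at $3$. The quotient is then a triple cover of $X_0^*(35)$, and we compute its ramification.

In degree five, Severi's method fails for the more singular curves, whose singular points lie in special position. We reduce the problem to moving each quintic in a unirational family without lowering its Euler characteristic. We construct these families using projections, anticanonical curves on weak del Pezzo surfaces, and explicit equations.

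We collect the general facts in §2, treat sextics in §3 and lower degrees in §4, and give the remaining applications in §5.

## 2. Equisingular Families and K3 Surfaces

### 2.1. A Criterion for Unirationality

Let $\mu(C)$ be the total Milnor number of a reduced plane curve $C$ of degree $d$. Its topological Euler characteristic is
$$\chi(C)=3d-d^2+\mu(C).$$
The function $\mu$ is upper semicontinuous, and its level sets are locally closed and defined over $\mathbb Q$. Along a level set, singular points do not split [Le] and keep their topological types [LR]. Thus the equisingular families are the irreducible components of these level sets. In particular, they are defined over $\overline{\mathbb Q}$.

**Definition 2.1.** A reduced curve $C$ is *parametrizable* if there is a family of plane curves $(C_u)_{u\in U}$ over an irreducible unirational variety, defined over $\overline{\mathbb Q}$, with a complex point $u_0$ such that:

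- $C_{u_0}$ is projectively equivalent to $C$;
- $\mu(C_u)\ge\mu(C)$, or equivalently $\chi(C_u)\ge\chi(C)$, for all $u$ in an analytic neighborhood of $u_0$.

**Lemma 2.2.** *If all reduced curves of degree $d$ are parametrizable, then all equisingular families of degree $d$ are unirational.*

*Proof.* Let $W$ be such a family, and let $C\in W(\mathbb C)$ be a generic point over $\overline{\mathbb Q}$. Take $U$ as in the definition, and let $W'$ be the closure of the image of $U\times\mathrm{PGL}_3$. It is irreducible, is defined over $\overline{\mathbb Q}$ and contains $C$, so it contains $W$. By semicontinuity, its general member has total Milnor number $\mu(C)$. Since $W$ is a component of that level set, $W'=\overline W$. ∎

### 2.2. The Period Map

Let $X$ be the minimal resolution of a double plane branched along a sextic with simple singularities, or of a quartic surface with simple singularities. Put $\Lambda=H^2(X,\mathbb Z)$. Let $H\in\Lambda$ be the polarization, and let $L$ be the negative definite root lattice spanned by the exceptional curves. Every root of $\operatorname{Pic}X$ orthogonal to $H$ lies in $L$.

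Put $Q=(\mathbb ZH\oplus L)^\perp$. Let $\mathbb D$ be the component of
$$\{[x]\in\mathbb P(Q_{\mathbb C}) : x^2=0,\ x\cdot\bar x>0\}$$
containing the period of $X$, and let $\mathrm O^+(Q)$ be its stabilizer. Let $\Gamma\subset\mathrm O^+(Q)$ consist of the elements that extend to isometries of $\Lambda$ fixing $H$ and permuting the classes of the exceptional curves.

**Theorem 2.3** ([YZZ, Theorem 1.1]; see also [Ur, De2]). *If $X$ comes from a sextic in the equisingular family $W$, then the period map identifies $W/\mathrm{PGL}_3$ with a Zariski open subset of $\Gamma\backslash\mathbb D$.*

Write $[a/n]$ for the quadratic form $\mathbb Z/n\to\mathbb Q/2\mathbb Z$ taking the value $a/n$ on a generator.

**Lemma 2.4.** *Suppose $(H^2,L)$ is $(2,A_4\oplus A_6\oplus A_8)$ or $(4,A_2\oplus A_6\oplus A_{10})$. Then $\mathbb ZH\oplus L$ is primitive in $\Lambda$, and $Q$ is the unique even lattice of signature $(2,1)$ with discriminant form*
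$$[-\tfrac12]\oplus[\tfrac45]\oplus[\tfrac67]\oplus[\tfrac89],\qquad\text{respectively}\qquad[-\tfrac14]\oplus[\tfrac23]\oplus[\tfrac67]\oplus[\tfrac{10}{11}].$$
*Moreover, $\pm\Gamma=\mathrm O^+(Q)$.*

*Proof.* The displayed forms are the negatives of the discriminant forms of $\mathbb ZH\oplus L$. The second has no nonzero isotropic subgroup. The first has only the subgroup of order three. That subgroup enlarges $A_8$ to $E_8$, producing roots of $\operatorname{Pic}X$ orthogonal to $H$ and outside $L$. This proves primitivity and gives the discriminant form of $Q$. The discriminant group is cyclic, so uniqueness follows from [Ni, Corollary 1.13.3].

An isometry $g$ of $Q$ acts by $\pm1$ on each primary part of the discriminant group. One of $\pm g$ acts trivially on the $2$-part. Any choice of signs on the odd parts is realized by symmetries of the three Dynkin diagrams. Hence one of $\pm g$ extends as required [Ni, Corollary 1.5.2]. ∎

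### 2.3. Ternary Lattices and Modular Curves

Fix a positive integer $N$. Give the traceless matrices in $M_2(\mathbb Q)$ the form $x\cdot y=N\operatorname{tr}(xy)$, of signature $(2,1)$. Its special orthogonal group is $\mathrm{PGL}_2(\mathbb Q)$, acting by conjugation. The isotropic vectors $\left(\begin{smallmatrix}\tau&-\tau^2\\1&-\tau\end{smallmatrix}\right)$ identify its period domain equivariantly with the upper half-plane $\mathbb H$.

For an order $\mathcal O\subset M_2(\mathbb Q)$, put
$$Q(\mathcal O)=\{x:\operatorname{tr}x=0,\ \operatorname{tr}(x\mathcal O)\subset\mathbb Z\}.$$
The matrices $y$ with $\operatorname{tr}(yQ(\mathcal O))\subset\mathbb Z$ form $\mathbb Q+\mathcal O$, and those among them that are integral over $\mathbb Z$ form $\mathcal O$. So $Q(\mathcal O)$ determines $\mathcal O$, and
$$\mathrm O^+(Q(\mathcal O))/\{\pm1\}=\{g\in\mathrm{PGL}_2^+(\mathbb Q):g\mathcal Og^{-1}=\mathcal O\}.\tag{2.1}$$

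Let $\mathcal O_N$ consist of the integral matrices whose lower left entry is divisible by $N$. Then $Q(\mathcal O_N)\cong \mathbf U\oplus\langle2N\rangle$, where $\mathbf U$ is the hyperbolic plane. For squarefree $N$, the normalizer in (2.1) is the group $\Gamma_0^*(N)$ generated by $\Gamma_0(N)$ and the Atkin–Lehner involutions $w_m$, $m\mid N$ [AL]. Its compactified quotient is $X_0^*(N)$.

For such $N$ and $m>1$, the number of fixed points of $w_m$ on $X_0(N)$ is [Og]
$$\nu(m)=\sum_R h(R)\prod_{p\mid N/m}\Big(1+\Big\{\frac Rp\Big\}\Big).\tag{2.2}$$
Here $R$ runs through the imaginary quadratic orders containing $\sqrt{-m}$, together with $\mathbb Z[i]$ if $m=2$, and $h(R)$ is the class number. The symbol is $1$ if $p$ divides the conductor of $R$, and is the Kronecker symbol otherwise.

## 3. Sextic Curves with Three Higher Cusps

Let $V$ be the space of sextics with singularities $A_4+A_6+A_8$.

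**Theorem 3.1.** *The space $V$ is nonempty and irreducible, and $V/\mathrm{PGL}_3$ is a Zariski open subset of a smooth projective curve of genus two. In particular, $V$ is not unirational.*

Take $N=315$ in §2.3. Put $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and
$$\mathcal O=\{y\in\mathcal O_{35}: y\bmod 3\in\mathbb F_3[J]\}.$$

**Lemma 3.2.** *For a sextic in $V$, we have $Q\cong Q(\mathcal O)$.*

*Proof.* At each prime $p\neq3$, the lattice $Q(\mathcal O)$ agrees with $Q(\mathcal O_{315})\cong\mathbf U\oplus\langle630\rangle$. The $2$-, $5$- and $7$-parts of its discriminant form are therefore
$$[\tfrac{315}2]=[-\tfrac12],\qquad[\tfrac{126}5]\cong[\tfrac45],\qquad[\tfrac{90}7]=[\tfrac67].$$
The middle isomorphism doubles the generator.

Put $A=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $B=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The order $\mathcal O\otimes\mathbb Z_3$ has basis $1,J,3A,3B$. Hence $Q_3:=Q(\mathcal O)\otimes\mathbb Z_3$ has the orthogonal basis $J,A/3,B/3$, with squares $-630,70,70$. Its discriminant form is
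$$[-\tfrac{70}9]=[\tfrac29]\cong[\tfrac89].$$
Thus $Q(\mathcal O)$ is even and has the invariants in Lemma 2.4. ∎

The normalizer of $\mathbb F_3[J]$ in $\mathrm{PGL}_2(\mathbb F_3)\cong\mathfrak S_4$ is a Sylow $2$-subgroup. Let $G\subset\Gamma_0^*(35)$ be its preimage under reduction modulo $3$.

**Lemma 3.3.** *We have $\mathrm O^+(Q(\mathcal O))/\{\pm1\}=G$.*

*Proof.* The group $G$ normalizes $\mathcal O$. Conversely, suppose $g\in\mathrm{PGL}_2^+(\mathbb Q)$ normalizes $\mathcal O$. Then it preserves
$$Q_3\cap3Q_3^\vee=\mathbb Z_3J+\mathbb Z_3A+\mathbb Z_3B,$$
which is the traceless part of $M_2(\mathbb Z_3)$. So $g\in\mathrm{PGL}_2(\mathbb Z_3)$, and its reduction normalizes $\mathbb F_3[J]$. It follows that $g$ normalizes $\mathcal O_{35}$ at every prime, and hence lies in $G$. Now apply (2.1). ∎

**Lemma 3.4.** *The compactification $X_G$ of $G\backslash\mathbb H$ has genus two.*

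*Proof.* The curve $X_0(35)$ has genus three and no elliptic points. The Atkin–Lehner group permutes its four cusps simply transitively. Formula (2.2) gives
$$\nu(5)=2h(-20)=4,\qquad\nu(7)=0,\qquad\nu(35)=h(-35)+h(-140)=8.$$
So $X_0^*(35)$ has genus zero, one cusp, and six elliptic points, all of order two. The stabilizer of each elliptic point is generated by a matrix of determinant $5$ or $35$.

The monodromy of $X_G\to X_0^*(35)$ is the composite $\Gamma_0^*(35)\to\mathfrak S_4\to\mathfrak S_3$. The generator $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ of the cusp stabilizer maps to a $3$-cycle. The cover therefore has degree three and is totally ramified over the cusp.

The sign character of $\mathrm{PGL}_2(\mathbb F_3)$ is the determinant. Since $5\equiv35\equiv-1\pmod3$, each of the six elliptic generators maps to a transposition. Riemann–Hurwitz gives
$$2g(X_G)-2=-6+2+6=2.$$
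∎

*Proof of Theorem 3.1.* The singularities are unibranch, so the curves in $V$ are irreducible. By the primitivity in Lemma 2.4, they are non-special in the sense of [AD]. The classification in [AD, §2] shows that this stratum is nonempty and connected: $A_8+A_6+A_4$ is a perturbation of the listed maximizing set $A_8+A_6+A_4+A_1$, and is not among the disconnected cases. Equisingular strata of simple sextics are smooth [GL], so $V$ is irreducible.

By Theorem 2.3 and Lemmas 2.4, 3.2 and 3.3, the quotient $V/\mathrm{PGL}_3$ is Zariski open in $X_G$. Lemma 3.4 completes the proof. ∎

## 4. Curves of Degree at Most Five

**Theorem 4.1.** *Every equisingular family of degree at most five is unirational.*

We show that every reduced quintic $C$ is parametrizable. Each family below depends only on discrete data, or is explicitly constructed over $\overline{\mathbb Q}$. The words node, cusp and tacnode mean $A_1$, $A_2$ and $A_3$.

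### 4.1. Points of Multiplicity at Least Three

**Proposition 4.2.** *If $C$ has a point of multiplicity at least three, then it is parametrizable.*

*Proof.* Place the point at $(x_0:x_1:y)=(0:0:1)$. The equation is
$$ay^2+2by+c=0,$$
where $a,b,c$ are binary forms of degrees $3,4,5$. Write $z(f_1,\dots,f_k)$ for the number of distinct common zeros of binary forms. We compute $\chi(C)$ by projecting to $\mathbb P^1$.

If $a=b=0$, we use the family of all unions of five concurrent lines. If $a=0$ and $b\ne0$, then $\chi(C)=3-z(b)+z(b,c)$. We let the zeros of $b$ move with fixed multiplicities, and let $c$ vanish at the same subset of them.

Suppose $a\neq0$. Then $\Delta=b^2-ac$ is nonzero because $C$ is reduced, and
$$\chi(C)=5-z(a)-z(\Delta)+z(a,b,c).\tag{4.1}$$
Choose an affine coordinate $x$ such that $a\Delta$ does not vanish at infinity, and scale $a$ to be monic. Let $e=\gcd(a,b,c)$. Let $t$ be the largest monic polynomial with $t^2\mid a/e$ and $t\mid b/e$. Finally, let $n=\gcd(a/et^2,b/et)$. Write
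$$a=et^2na_0,\qquad b=etnb_0,\qquad c=ec_0,\qquad\Delta=e^2t^2n\Delta_0,$$
so that
$$\Delta_0=nb_0^2-a_0c_0.\tag{4.2}$$
By the choice of $t$ and $n$, the polynomial $a_0$ is coprime to $nb_0$, and hence to $\Delta_0$.

Let the distinct roots of $etna_0\Delta_0$ move independently, keeping their multiplicities in each of the five factors. Let the leading coefficient $\lambda$ of $\Delta_0$ move as well. Every solution $(b_0,c_0)$ of (4.2) near the given one defines a quintic with Euler characteristic at least $\chi(C)$, by (4.1).

To solve (4.2), we choose a square root of $\Delta_0/n$ modulo $a_0$. Then $b_0$ ranges over an affine space, since its allowed degree is $\deg a_0+\deg t+1$, and $c_0$ is determined. Let $\xi_1,\dots,\xi_r$ be the distinct roots of $a_0$, so $r\le3$. Let $u$ be the monic squarefree polynomial whose roots are the roots of odd multiplicity of $n\Delta_0$. Its degree is even. Choosing the square root amounts to solving
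$$w_j^2=\lambda u(\xi_j),\qquad 1\le j\le r.\tag{4.3}$$
It remains to parametrize these equations rationally.

- If $u=1$, each component is given by $\lambda=w_1^2$ and $w_j=\pm w_1$. There is nothing to solve if $r=0$.
- If $\deg u\ge2$ and $r\le2$, choose a root $\rho$ of $u$. Equations (4.3) are independent linear equations in $\lambda$ and $\lambda\rho$.
- If $r=3$ and $\deg u=2$, we are choosing three points on the conic $w^2=\lambda u(x)$. A root of $u$ gives a rational point on it.
- If $r=3$ and $\deg u\ge4$, then $e=t=n=1$. The octic $\Delta$ has at least four roots of odd multiplicity, so at least two are simple. Replace $\lambda$ and these two roots by the coefficients of the quadratic polynomial they define. Equations (4.3) determine that polynomial by interpolation.

In every case we obtain a rational parameter space containing $C$. ∎

### 4.2. Anticanonical Pairs

From now on $C$ has only double points. The next lemma uses the description of anticanonical pairs by their periods, as in Looijenga [Lo].

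**Lemma 4.3.** *Let $Y$ be a weak del Pezzo surface of degree one or two, and let $D\in|-K_Y|$ be reduced and singular. Then $(Y,D)$ belongs to a family $(Y_s,D_s)$ of such pairs over a smooth rational variety $S$, defined over $\overline{\mathbb Q}$. In this family the curve $D_s$ is constant, and every $(-2)$-curve of $Y$ extends to a family of $(-2)$-curves.*

*Proof.* Choose a birational morphism $Y\to\mathbb P^2$. At each stage the image of $D$ is reduced and anticanonical, and the center of the next blowup is a smooth or double point of it. Blowing up a smooth point does not change the curve, so we may blow up the double points first.

Thus $Y$ is obtained from a pair $(Y_0,D)$ by successively blowing up smooth points $p_1,\dots,p_n$ of $D$, with repetitions allowed. The pair $(Y_0,D)$ comes from a reduced singular cubic by blowing up singular points, so it is defined over $\overline{\mathbb Q}$. The group $T=\operatorname{Pic}^0(D)$ is $\mathbb G_m$ or $\mathbb G_a$, and each component of the smooth locus of $D$ is a $T$-torsor. Moving the $p_i$ in their components gives a family over a $T^n$-torsor.

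A $(-2)$-curve not contained in $D$ is disjoint from it. Write its class as $r=r_0-\sum n_iE_i$, with $r_0\in\operatorname{Pic}Y_0$. The condition
$$\mathcal O_D\Big(r_0-\sum n_ip_i\Big)\cong\mathcal O_D$$
defines a coset of a closed subgroup of $T^n$. Let $S$ be the component, through the given point, of the intersection of these cosets. It is a translate of a torus or of a vector group, so it is rational.

Near the given point, $-r$ is not effective and $h^0(r)\le1$, by semicontinuity. Suppose $h^0(r)=0$ on some such $Y_s$. Then $h^0(r+K)=h^2(r+K)=0$, and Riemann–Roch gives $h^1(r+K)=0$. The nonzero section of $\mathcal O_D(r)$ then lifts to $Y_s$, a contradiction. Hence $h^0(r)=1$, and the curve extends. The components of $D$ extend by construction. Being weak del Pezzo is an open condition, so it suffices to shrink $S$. ∎

The anticanonical model of $Y_s$ is a double cover of $\mathbb P^2$ branched along a quartic $B_s$, or of $\mathbb P(1,1,2)$ branched along a weighted sextic $B_s$ and the vertex. Coordinates can be chosen Zariski locally on $S$. We use two consequences of the lemma.

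First, $\mu(B_s)$ is the number of $(-2)$-curves. By semicontinuity, the family $B_s$ is therefore equisingular near the given point.

Second, $D_s$ lies over a line or a ruling $\ell_s$, and $\#(B_s\cap\ell_s)$ is constant. Indeed, this number is determined by the Euler characteristic of the double cover of $\ell_s$, which is $D_s$ with its $(-2)$-components contracted.

**Proposition 4.4.** *If $C$ contains a line, then it is parametrizable.*

*Proof.* Write $C=B\cup\ell$. The line avoids the singular points of the quartic $B$, and
$$\chi(C)=\chi(B)+2-\#(B\cap\ell).$$
Let $Y$ be the minimal resolution of the double plane branched along $B$. If $\ell$ is tangent to $B$, apply Lemma 4.3 to its preimage and use the curves $B_s\cup\ell_s$.

Suppose $\ell$ is transverse to $B$. If $B$ has a nonlinear component, apply the lemma to a general tangent line of that component, and let $\ell$ move freely. Otherwise $C$ consists of five lines in general position. ∎

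**Proposition 4.5.** *Suppose $C$ contains no line and has a point $p$ of type $A_k$ with $k\ge3$. Then $C$ is parametrizable in each of the following cases:*

1. *$k\geq4$;*
2. *$C$ is an irreducible rational curve with a cusp, or the union of a conic and a cuspidal cubic.*

*Proof.* Place $p$ at $(0:0:1)$ with tangent line $x_0=0$. The equation of $C$ is
$$x_0^2y^3+x_0b_2y^2+c_4y+d_5=0,$$
where the subscripts on $b,c,d$ give the degrees of binary forms. Putting $\eta=x_0y$, we obtain
$$B=\{\eta^3+b_2\eta^2+c_4\eta+x_0d_5=0\}\subset\mathbb P(1,1,2),$$
with the marked point $o=(0:1:0)$. This point is smooth on $B$, because $C$ contains no line. Conversely, any nearby pair $(B,o)$ can be put in this form and gives a quintic.

Let $m$ be the number of points of $B$ on the ruling $\ell=\{x_0=0\}$. Put $\epsilon=1$ if $B$ is tangent to $\ell$ at $o$, and $\epsilon=0$ otherwise. The curves $B$ and $C$ are isomorphic where $x_0\ne0$, so
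$$\chi(C)=\chi(B)-m+2-\epsilon.\tag{4.4}$$
The curve $B$ has only double points. The anticanonical curves on the associated weak del Pezzo surface of degree one thus have Kodaira types $I_n$, $II$, $III$ or $IV$, and are reduced.

Suppose $m\le2$. The anticanonical curve over $\ell$ is singular, so we apply Lemma 4.3 to it. The multiplicities of $B_s\cap\ell_s$ remain $(2,1)$ or $(3)$. Let $o_s$ be the point with the same multiplicity as $o$. Then (4.4) is constant, and $C$ is parametrizable.

Suppose $m=3$. The leading part $x_0^2+b_2(0,1)x_0x_1^2+c_4(0,1)x_1^4$ at $p$ has distinct factors. Hence $k=3$, and we are in case (2). The point $o$ corresponds to the residual intersection of $C$ with its tangent line at $p$. It lies on the cuspidal rational component: in the reducible case, this line is tangent to the conic at $p$ and does not meet it again.

Apply Lemma 4.3 to the anticanonical curve over the ruling through a cusp of that component. The cusp extends to a section of the family $B_s$. The component of the generic fiber through this section is defined over the function field of $S$. Its normalization has genus zero, and the cusp gives a rational point on it. Its total space is therefore birational to $S\times\mathbb P^1$. Letting $o$ move in this total space keeps (4.4) constant near the given pair. ∎

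### 4.3. Nodes, Cusps and Tacnodes

**Proposition 4.6.** *Every reduced quintic not covered by Propositions 4.2, 4.4 and 4.5 is parametrizable.*

*Proof.* Such a curve contains no line and has only nodes, cusps and tacnodes.

We begin with Severi's argument. Let $C'$ be a smooth irreducible curve on a blowup $Y$ of $\mathbb P^2$, with $-K_Y\cdot C'>0$. Adjunction gives $H^1(C',\mathcal O(C'))=0$, and hence $H^1(Y,\mathcal O(C'))=0$. If the centers of the blowup move in a rational variety, the sections therefore form a vector bundle near the given point. Its total space is rational.

Suppose $C$ is the union of a conic and a cubic, tangent at $t\le3$ points. Fix the conic. Blow up twice along it at each tangency, and let these points move on it. Also blow up the node of the cubic, if there is one. Then $-K_Y\cdot C'\ge9-2-2t>0$. If the cubic has a cusp, then $t=0$, since Proposition 4.5 does not apply. The three blowups of the embedded resolution of the cusp give $-K_Y\cdot C'=5$. So $C$ is parametrizable.

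Now suppose $C$ is irreducible. Let $\delta\le6$ be its total delta invariant and $\kappa\le\delta$ its number of cusps. Blow up its $\delta$ double points, including the infinitely near ones. At each cusp, perform the two further blowups of the embedded resolution. These centers move in an open subset of an iterated projective bundle, and
$$-K_Y\cdot C'=15-2\delta-2\kappa.$$
This settles the case $\delta+\kappa\le7$. Three cases remain.

*Case 1: $\delta=6$ and $\kappa\ge2$.* There is no tacnode, since Proposition 4.5 does not apply. Plücker's formula gives $9-2\kappa$ flexes, so $\kappa\le4$.

The curve is parametrized by a basis of a three-dimensional subspace $W$ of $E=H^0(\mathbb P^1,\mathcal O(5))$. Let $t_i\in\mathbb P^1$ be the preimages of the cusps. Let $T_i\subset E^*$ be the plane of functionals depending only on the $1$-jet at $t_i$. For each $i$, some nonzero $\xi_i\in T_i$ annihilates $W$. By Hermite interpolation, the planes attached to any three distinct points have direct sum $E^*$.

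If $\kappa\le3$, we choose freely the $t_i$, the $\xi_i$, and three sections in their common kernel. If $\kappa=4$, the four functionals span the three-dimensional space $W^\perp$. After rescaling, their sum is zero. We then choose $(\xi_i)$ in the two-dimensional kernel of $\bigoplus T_i\to E^*$ and proceed as before.

Both parameter spaces are rational. Their members near $C$ are rational quintics with at least $\kappa$ singular branches. Milnor's formula $\mu_p=2\delta_p-r_p+1$, where $r_p$ counts branches, gives $\mu\ge6+\kappa=\mu(C)$.

*Case 2: $(\delta,\kappa)=(5,3)$.* Apply Severi's argument to the five double points alone. This gives a rational family of equations $F$. Let $q$ define the adjoint conic through these five points. It is unique, because $C$ has geometric genus one.

On the blowup, the corresponding divisor has intersection number $10-10=0$ with $C'$, so it is disjoint from $C'$. Hence the conic is smooth at each cusp $p_i$ and transverse to the cuspidal tangent. In local coordinates $(q,v)$, the quadratic part of $F$ is
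$$\alpha q^2+2\beta qv+\gamma v^2,\qquad\gamma\ne0.$$
For a linear form $l$, the quintic $F+lq^2$ has the same five double points. Its quadratic part at $p_i$ is degenerate exactly when
$$l(p_i)=\beta^2/\gamma-\alpha.$$
The three cusps are not collinear, by Bézout's theorem. These equations thus determine $l$ as a regular function of the parameters near $C$, and $l=0$ at $C$. The curves $F+lq^2=0$ form the required family.

*Case 3: $\delta\le5$ and $\kappa\ge4$.* Choose four cusps. No three are collinear, so they are the transverse intersection of two conics $q_1=q_2=0$. The square of a complete intersection ideal is unmixed. Hence
$$F=l_1q_1^2+2l_2q_1q_2+l_3q_2^2$$
for linear forms $l_i$. The conic $R=l_2^2-l_1l_3$ vanishes at the four cusps, so it belongs to the pencil. It is nonzero because $C$ is reduced. Changing the basis of the pencil multiplies $R$ by the inverse square of the determinant. We may therefore arrange that
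$$F=l_1R^2+2l_2Rq+l_3q^2,\qquad R=l_2^2-l_1l_3,\tag{4.5}$$
where $q=0$ is any prescribed member of the pencil other than $R=0$. Conversely, every nearby curve of the form (4.5) has degenerate double points at the four points $R=q=0$. If $\delta=4$, we let the $l_i$ and $q$ vary freely.

If $\delta=5$, there is one further singular point $p$, a node or a cusp. Choose $q_2$ through $p$. The equations $F(p)=dF(p)=0$ give
$$l_1(p)=0,\qquad q_1(p)\,dl_1+2l_2(p)\,dq_2(p)=0.$$
Since $F$ is irreducible, $l_1$ is not identically zero, so $l_2(p)\ne0$. Thus $R(p)\ne0$, and we may take $q(p)=0$ in (4.5).

Now let the $l_i$ and the point $p\in\{l_1=0\}$ vary freely, and work in the affine chart $l_2=1$. Since $R(p)=1$, equation (4.5) determines the $2$-jet of $q$ at $p$, order by order, from that of $F$. A conic is determined by its $2$-jet, and every $2$-jet occurs. We prescribe the $2$-jet of $F$ to be an arbitrary quadratic form if $p$ is a node, and the square of an arbitrary linear form if $p$ is a cusp. This gives the required rational family. ∎

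*Proof of Theorem 4.1.* For $d=5$, combine Lemma 2.2 with Propositions 4.2, 4.4, 4.5 and 4.6.

Let $W$ be an equisingular family of degree $d<5$. Irreducible components persist under equisingular deformation. Adding $5-d$ general lines to the curves of $W$ therefore gives a dense subset of an equisingular family $W'$ of quintics. From a general member of $W'$, erase all line components that meet the rest of the curve only in nodes. The resulting family $W_0$ is dominated by $W'$, so it is unirational. Finally, $W$ is dominated by the product of $W_0$ with some copies of the dual plane. ∎

## 5. Further Examples and Applications

### 5.1. Higher Degrees and Rational Points

**Corollary 5.1.** *For every $d\ge6$, there is an equisingular family of degree $d$ that is not unirational.*

*Proof.* Add $d-6$ general lines to the curves of $V$. The resulting equisingular family dominates $V$, by erasing the lines. ∎

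This completes the proof of Theorem 1.1.

**Corollary 5.2.** *Over any number field there are only finitely many sextics with singularities $A_4+A_6+A_8$, up to projective equivalence over $\mathbb C$.*

*Proof.* The variety $V$ and its geometric quotient $V/\mathrm{PGL}_3$ are defined over $\mathbb Q$. Apply Theorem 3.1 and Faltings' theorem [Fa]. ∎

### 5.2. Quartic Surfaces

**Proposition 5.3.** *There is an irreducible component of the space of quartic surfaces with singularities $A_2+A_6+A_{10}$ that dominates $X_0^*(462)$. This curve has genus three, so the component is not unirational.*

*Proof.* Put $P=\langle4\rangle\oplus A_2\oplus A_6\oplus A_{10}$. The discriminant form of $\mathbf U\oplus\langle924\rangle$ is
$$[\tfrac{231}4]\oplus[\tfrac{308}3]\oplus[\tfrac{132}7]\oplus[\tfrac{84}{11}]\cong[-\tfrac14]\oplus[\tfrac23]\oplus[\tfrac67]\oplus[\tfrac{10}{11}],$$
where the last generator is multiplied by five. By Lemma 2.4 and (2.1), the periods of the quartics in question lie in $\Gamma_0^*(462)\backslash\mathbb H$. The period map is algebraic by Borel's theorem [Bo].

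Conversely, $P$ and $\mathbf U\oplus\langle924\rangle$ glue to the K3 lattice. By surjectivity of the K3 period map, a very general period gives a surface with Picard lattice $P$. After reflections in roots, the generator $H$ of $\langle4\rangle$ is nef. Since $H\cdot P\subset4\mathbb Z$, there is no isotropic class of degree one or two. By [SD], the system $|H|$ maps the surface birationally onto a quartic with singularities $A_2+A_6+A_{10}$. Hence one of the finitely many components of this space of quartics is dominant.

The curve $X_0(462)$ has genus $89$, and its Atkin–Lehner group has order $16$. The nonzero values in (2.2) are as follows.

| $m$ | $6$ | $21$ | $33$ | $66$ | $77$ | $231$ | $462$ |
|---|---|---|---|---|---|---|---|
| $\nu(m)$ | $8$ | $8$ | $8$ | $16$ | $16$ | $48$ | $8$ |

Their sum is $112$. Riemann–Hurwitz gives $176=16(2g-2)+112$, so $g=3$. ∎

## References

[AD] A. Akyol and A. Degtyarev, *Geography of irreducible plane sextics*, Proc. Lond. Math. Soc. 111 (2015).

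[AL] A. O. L. Atkin and J. Lehner, *Hecke operators on $\Gamma_0(m)$*, Math. Ann. 185 (1970).

[Bo] A. Borel, *Some metric properties of arithmetic quotients of symmetric spaces and an extension theorem*, J. Differential Geom. 6 (1972).

[BR] L. Borisov and X. Roulleau, *Modular curves $X_1(n)$ as moduli spaces of point arrangements and applications*, arXiv:2404.04364.

[De1] A. Degtyarev, *Isotopy classification of complex plane projective curves of degree 5*, Leningrad Math. J. 1 (1990).

[De2] A. Degtyarev, *On deformations of singular plane sextics*, J. Algebraic Geom. 17 (2008).

[Do] I. Dolgachev, *Mirror symmetry for lattice polarized K3 surfaces*, J. Math. Sci. 81 (1996).

[El] N. Elkies, *Shimura curve computations via K3 surfaces of Néron–Severi rank at least 19*, Algorithmic Number Theory (ANTS VIII), 2008.

[Fa] G. Faltings, *Endlichkeitssätze für abelsche Varietäten über Zahlkörpern*, Invent. Math. 73 (1983).

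[GL] G.-M. Greuel and C. Lossen, *Equianalytic and equisingular families of curves on surfaces*, Manuscripta Math. 91 (1996).

[HM] J. Harris and D. Mumford, *On the Kodaira dimension of the moduli space of curves*, Invent. Math. 67 (1982).

[Le] Lê Dũng Tráng, *Une application d'un théorème d'A'Campo à l'équisingularité*, Indag. Math. 35 (1973).

[LR] Lê Dũng Tráng and C. P. Ramanujam, *The invariance of Milnor's number implies the invariance of the topological type*, Amer. J. Math. 98 (1976).

[Lo] E. Looijenga, *Rational surfaces with an anticanonical cycle*, Ann. of Math. 114 (1981).

[Ni] V. V. Nikulin, *Integral symmetric bilinear forms and some of their applications*, Math. USSR Izv. 14 (1980).

[Og] A. P. Ogg, *Real points on Shimura curves*, Arithmetic and Geometry I, Progr. Math. 35, 1983.

[SD] B. Saint-Donat, *Projective models of K3 surfaces*, Amer. J. Math. 96 (1974).

[Se] F. Severi, *Sulla classificazione delle curve algebriche e sul teorema d'esistenza di Riemann*, Rend. R. Accad. Lincei 24 (1915).

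[Si] E. Sink, *Line configurations and K3 surfaces*, arXiv preprint.

[Ur] T. Urabe, *Combinations of rational singularities on plane sextic curves with the sum of Milnor numbers less than sixteen*, Banach Center Publ. 20 (1988).

[Wa] C. T. C. Wall, *Highly singular quintic curves*, Math. Proc. Cambridge Philos. Soc. 119 (1996).

[Ya] J.-G. Yang, *Sextic curves with simple singularities*, Tohoku Math. J. 48 (1996).

[YZZ] C. Yu, Z. Zheng and Y. Zhong, *Moduli spaces of sextic curves with simple singularities and their compactifications*, arXiv:2505.16727.
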